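\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Bpm}{\mathcal B_{\pm}}
\newcommand{\spm}{\sigma_{\pm}}
\newcommand{\Dpm}{\mathsf D_{\pm}}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\begin{document}

\title[Short Proofs for plus-minus weighted Zero-Sum Sequences]{On the Isomorphism Problem and the Characterization Problem for plus-minus weighted Zero-Sum Sequences: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Bpm(G)$ be the monoid of plus-minus weighted zero-sum sequences over an abelian group $G$. Fabsits, Geroldinger, Reinhart, and Zhong proved that this monoid determines $G$ whenever $G$ is a direct sum of cyclic groups. We give a short proof that uses no factorization theory, and we extend the result to all abelian groups. We also give short, self-contained proofs of their characterization of the Mori property and of their theorem that cyclic groups of odd order $n\ge 5$ are determined by sets of lengths.
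\end{abstract}

\maketitle

\section{Introduction}\label{1}

Let $G$ be an abelian group, written additively. A finite unordered sequence over $G$ is a plus-minus weighted zero-sum sequence if its terms can be given signs so that they add up to zero. Under concatenation these sequences form a monoid $\Bpm(G)$. Its algebraic study began in \cite{BMOS,GHZ}, where it serves as a model for the arithmetic of norms of algebraic integers. Fabsits, Geroldinger, Reinhart, and Zhong \cite{FGRZ} asked how much of $G$ can be recovered from it.

\smallskip
\noindent
{\bf The Isomorphism Problem.} Does $\Bpm(G_1)\cong\Bpm(G_2)$ imply $G_1\cong G_2$?

\smallskip
The answer is yes if $G_1$ is a direct sum of cyclic groups \cite[Theorem 4.3]{FGRZ}. Our main purpose is a simpler proof of this theorem (Theorem~\ref{4.3}). The original proof uses sets of lengths to show that an isomorphism $\varphi$ preserves the length of sequences. It then shows that $\varphi(g^2)=h^2$ for some $h$, and compares the orders and the multiples of $g$ and $h$ by means of special atoms, separately for odd, even, and infinite order. We keep from \cite{FGRZ} the use of squares and the definition of the group isomorphism on a basis. The rest is replaced by one observation: the equation $km=4$ and a parity check force $\varphi$ to act term by term, through a bijection that preserves sets of signed sums (Lemma~\ref{4.1}). Atoms, sets of lengths, and the distinction between orders do not occur.

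Two more paragraphs remove the hypothesis on $G_1$ and describe all isomorphisms (Theorem~\ref{4.4}). We have not found this extension in the literature; the account in \cite{MOS} records only the case of direct sums of cyclic groups. The closest work is that of Chalcraft and Fryers \cite{CF}, who recover $G$ from the set $G/\{\pm1\}$ with the two-valued operation $x\pm y$. Once Lemma~\ref{4.1} is known, the isomorphy of the groups could also be deduced from their theory. We do not use it, but our way of fixing a sign by comparing $x$ with a translate of $x$ has a counterpart there.

\smallskip
\noindent
{\bf The Characterization Problem.} Apart from some very small groups, is a finite abelian group $G$ determined by the system of sets of lengths of $\Bpm(G)$?

\smallskip
For cyclic groups of odd order $n\ge5$ this was settled in \cite[Theorem 4.6]{FGRZ}, after a partial result in \cite[Theorem 6.10]{GHZ}. That proof is a case analysis of atoms of maximal length, supported by results on Davenport constants and on almost arithmetic progressions over elementary $2$-groups. Merito, Ordaz, and Schmid \cite{MOS} gave a second proof, based on their study of the set of minimal distances. The strategy of our proof (Theorem~\ref{4.7}) is theirs: separate odd from even order, and read off orders of elements from the differences $\ord(g)-2$. The simplification is that explicit arithmetic progressions and the pigeonhole principle take the place of minimal distances and of the structure theory of sets of lengths.

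The two problems are treated in Section~\ref{4}. Section~\ref{3}, which is independent of it, shortens the proof of the principal ideal theoretic result of \cite{FGRZ}, the characterization of the Mori property. No result of the papers mentioned above is used in our proofs.

\section{Prerequisites}\label{2}

We follow the notation of \cite{FGRZ,GHK}. For integers $a,b,d$, we write $[a,b]=\{x\in\Z\colon a\le x\le b\}$ and $d\cdot[a,b]=\{dx\colon x\in[a,b]\}$. A cyclic group of order $n$ is denoted by $C_n$, and $x=\pm y$ means $x\in\{y,-y\}$.

\smallskip
\noindent
{\bf Sequences.} Let $G$ be an abelian group and $G_0\subset G$. A {\it sequence} over $G_0$ is an element $S=g_1\cdot\ldots\cdot g_\ell$ of the free abelian monoid $\F(G_0)$. It has length $|S|=\ell$, support $\supp(S)=\{g_1,\ldots,g_\ell\}$, and sum $\sigma(S)=g_1+\ldots+g_\ell$, and $\mathsf v_g(S)$ is the multiplicity of $g$ in $S$. The empty sequence is $1$. We set
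\[
\spm(S)=\{\pm g_1\pm\ldots\pm g_\ell\}\quad\text{and}\quad\Bpm(G_0)=\{S\in\F(G_0)\colon 0\in\spm(S)\}\,,
\]
where the signs are chosen independently and $\spm(1)=\{0\}$. A map $f$ between groups acts on sequences by $f(S)=f(g_1)\cdot\ldots\cdot f(g_\ell)$. We have $\spm(ST)=\spm(S)+\spm(T)$ and $\spm(S)=-\spm(S)\subset\sigma(S)+2G$. Every {\it square} $S^2$ lies in $\Bpm(G)$, and for $z\in G$,
\begin{equation}\label{member}
z\in\spm(S)\quad\text{if and only if}\quad z\cdot S\in\Bpm(G)\,.
\end{equation}

\smallskip
\noindent
{\bf Ideals} (needed in Section~\ref{3} only). Let $H=\Bpm(G)$, with quotient group $\mathsf q(H)\subset\mathsf q(\F(G))$. For $X,Y\subset\mathsf q(H)$, put $(Y:X)=\{z\in\mathsf q(H)\colon zX\subset Y\}$, $X^{-1}=(H:X)$, and $X_v=(X^{-1})^{-1}$. The {\it divisorial ideals} are the sets $X_v$ with $X\subset H$, and $H$ is {\it Mori} if every ascending chain of them becomes stationary. The {\it complete integral closure} $\widehat H$ consists of all $x\in\mathsf q(H)$ for which some $c\in H$ satisfies $cx^n\in H$ for all $n\in\N$. Such an $x$ has no negative exponent, so $\widehat H\subset\F(G)$. We call $H$ {\it seminormal} if it contains every $x\in\mathsf q(H)$ with $x^n\in H$ for all large $n$.

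\smallskip
\noindent
{\bf Sets of lengths} (needed from Lemma~\ref{4.5} on). An {\it atom} is an element of $\Bpm(G)\setminus\{1\}$ that is not a product of two such elements, and $\Dpm(G)$ is the supremum of the lengths of the atoms. The {\it set of lengths} $\mathsf L(B)$ of $B\in\Bpm(G)$ consists of all $k$ such that $B$ is a product of $k$ atoms, and $\mathcal L(\Bpm(G))$ is the system of all these sets. The one-term sequence $0$ is the only atom containing $0$. All other atoms have length at least $2$, and $g^2$ is an atom for $g\ne0$. Replacing some terms of $B$ by their negatives does not change $\mathsf L(B)$, and in this way we can always achieve $\sigma(B)=0$.

\section{A Characterization of the Mori Property}\label{3}

In this section we reprove \cite[Theorem 3.4]{FGRZ}. The sequences in the implication (a) $\Rightarrow$ (c) and the argument for (b) $\Rightarrow$ (c) are taken from there. A different choice of the elements $e_i$ makes a separate construction for non-torsion groups unnecessary, and Dickson's Lemma replaces the theory of C-monoids. This lemma states that a subset of $\N_0^r$ has only finitely many minimal elements.

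\begin{theorem}\label{3.1}
For an abelian group $G$ and $H=\Bpm(G)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $H$ is Mori.
\item[(b)] $(H:\widehat H)\ne\emptyset$.
\item[(c)] $2G$ is finite.
\item[(d)] $G$ is the direct sum of an elementary $2$-group and a finite group.
\end{enumerate}
Moreover, for every $G$, the monoid $H$ is seminormal if and only if $4G=\{0\}$.
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (c) Suppose that $2G$ is infinite, and fix $e\in G$ with $2e\ne0$. Choose $e_1,e_2,\ldots\in G$ recursively such that
\[
2e_{n+1}\notin\Sigma_n+\{0,\pm2e\}\,,\quad\text{where}\quad\Sigma_n=\spm(e_1^2\cdot\ldots\cdot e_n^2)\quad(n\ge0)\,.
\]
Since $\Sigma_{n+1}=\Sigma_n+\{0,\pm2e_{n+1}\}$, induction gives $2e\notin\Sigma_n$ for all $n$. Put $S_i=(2e)(e+e_i)(e-e_i)\in H$ and $a_n=(2e)^{-1}e_1^2\cdot\ldots\cdot e_n^2$ for $i,n\in\N$. Then $\spm(a_nS_i)=\Sigma_n+\{\pm2e,\pm2e_i\}$ contains $0$ for $i\le n$, but not for $i=n+1$. So $a_n$ lies in $\{S_1,\ldots,S_n\}^{-1}$ but not in $\{S_1,\ldots,S_{n+1}\}^{-1}$, and the ideals $\{S_1,\ldots,S_n\}_v$ ascend strictly.

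(c) $\Rightarrow$ (a) Let $X\ne\emptyset$ be the union of an ascending chain of divisorial ideals. It suffices to find a finite $E\subset X$ with $E^{-1}\subset X^{-1}$, because a member of the chain containing $E$ then contains $E_v\supset X$. Fix $S_0\in X$ and put $P=\supp(S_0)$. Write each $z\in\mathsf q(\F(G))$ as $z'z''$, with $z'$ supported in $P$ and $z''$ supported outside $P$. For $S\in H$ we have $\sigma(S)\in2G$, so $\spm(S'')$ lies in the finite group $\langle P\rangle+2G$. Hence $X$ splits into finitely many classes according to the set $\spm(S'')$ and the parities of the multiplicities in $S'$. Applying Dickson's Lemma in each class, we get a finite $E\subset X$, with $S_0\in E$, such that for each $S\in X$ there are $T\in E$ and $Q\in\F(P)$ with
\[
S'=T'Q^2\quad\text{and}\quad\spm(S'')=\spm(T'')\,.
\]
Let $z\in E^{-1}$. From $zS_0,zT\in\F(G)$ we get $z'',z'T'\in\F(G)$. Thus $zS=(zT')Q^2S''\in\F(G)$ and $\spm(zS)\supset\spm(zT')+\spm(T'')=\spm(zT)\ni0$. So $z\in X^{-1}$.

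(b) $\Leftrightarrow$ (c) For $g\in G$ and all $n\in\N$ we have $g^2(2g)^n\in H$, so the one-term sequence $2g$ lies in $\widehat H$. By \eqref{member}, any $c\in(H:\widehat H)$ satisfies $2G\subset\spm(c)$, and so $2G$ is finite. Conversely, if $2G=\{2g_1,\ldots,2g_r\}$, then $c=g_1^2\cdot\ldots\cdot g_r^2$ satisfies $2G\subset\spm(c)$. Every $S\in\widehat H\subset\mathsf q(H)\cap\F(G)$ has its sum in $2G$, whence $cS\in H$.

(c) $\Leftrightarrow$ (d) If $2G$ is finite, then $G$ has finite exponent, so it is a direct sum of cyclic groups by the Pr\"ufer--Baer Theorem \cite[Chapter 4]{Ro}. Only finitely many summands can have order greater than $2$. The converse is clear.

Finally, if $4G=\{0\}$, then $\spm(S^n)=\spm(S)$ for all $S\in\F(G)$ and odd $n$, so $H$ is seminormal. If $4g\ne0$, then $S=g(3g)\notin H$ although $S^2,S^3\in H$, so $H$ is not seminormal.
\end{proof}

\section{On the Isomorphism Problem and the Characterization Problem}\label{4}

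We begin with the Isomorphism Problem. Two lemmas give the theorem of \cite{FGRZ} (Theorem~\ref{4.3}) and prepare its extension (Theorem~\ref{4.4}). After that we turn to sets of lengths (Theorem~\ref{4.7}).

\begin{lemma}\label{4.1}
Let $G_1,G_2$ be abelian groups and let $\varphi\colon\Bpm(G_1)\to\Bpm(G_2)$ be an isomorphism. Then $|G_1|=|G_2|$. If $|G_1|\ge3$, then there is a bijection $f\colon G_1\to G_2$ with $\varphi(S)=f(S)$ for all $S\in\Bpm(G_1)$, and
\begin{equation}\label{key}
f\big(\spm(S)\big)=\spm\big(f(S)\big)\quad\text{for all}\ S\in\F(G_1)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $g\in G_1$ and write $\varphi(g^2)=hT$ with $h\in G_2$ and $T\in\F(G_2)$. Then $g^4=\varphi^{-1}(h^2)\varphi^{-1}(T^2)$, so $\varphi^{-1}(h^2)=g^m$ for some $m\in\N$. Hence $\varphi(g^2)^m=h^4$, and we obtain
\[
\varphi(g^2)=h^k\,,\qquad\varphi^{-1}(h^2)=g^m\,,\qquad km=4\,.
\]
Put $f(g)=h$. The same construction for $\varphi^{-1}$ sends $h$ back to $g$. By symmetry the two maps are mutually inverse, so $f$ is a bijection.

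Now let $|G_1|\ge3$. Then $g$ occurs exactly once in some $S\in\Bpm(G_1)$: take $S=0$ if $g=0$, and otherwise $S=g\cdot x\cdot(g-x)$ with $x\notin\{0,g\}$. The multiplicity of $h$ in $\varphi(S)^2=\prod_y\varphi(y^2)^{\mathsf v_y(S)}$ is $k$, so $k$ is even. By symmetry $m$ is even, whence $k=m=2$.

Thus $\varphi(S)^2=\varphi(S^2)=f(S)^2$, and so $\varphi(S)=f(S)$, for every $S\in\Bpm(G_1)$. Therefore a sequence $S$ lies in $\Bpm(G_1)$ if and only if $f(S)$ lies in $\Bpm(G_2)$. By \eqref{member}, this gives \eqref{key}.
\end{proof}

\begin{lemma}\label{4.2}
Let $f\colon G_1\to G_2$ be a bijection satisfying \eqref{key}.
\begin{enumerate}
\item $f(kg)=\pm kf(g)$ for all $g\in G_1$ and $k\in\Z$. In particular, $\ord(f(g))=\ord(g)$.
\item Let $A=\bigoplus_{i\in I}\langle e_i\rangle$ be a subgroup of $G_1$, and choose $h_i=\pm f(e_i)$ for $i\in I$. Then $e_i\mapsto h_i$ defines a group isomorphism $\psi\colon A\to f(A)$. For $x\in A$, each component of $\psi^{-1}(f(x))$ agrees up to sign with that of $x$.
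\end{enumerate}
\end{lemma}

\begin{proof}
1. Taking $S=1$ and $S=g$ in \eqref{key}, we get $f(0)=0$ and $f(-g)=-f(g)$. Put $h=f(g)$ and suppose that the claim holds for $k-1$ and $k$. For the two-term sequence $S=(kg)\cdot g$, Equation \eqref{key} reads
\[
\{\pm f((k+1)g)\}\cup\{\pm(k-1)h\}=\{\pm(k+1)h\}\cup\{\pm(k-1)h\}\,.
\]
Two sets of the form $\{\pm y\}$ are equal or disjoint, so the claim holds for $k+1$.

2. By 1., the homomorphism $\psi\colon A\to G_2$ is well defined. For $x=\sum k_ie_i\in A$, let $O(x)$ be the set of all sums $\sum\pm k_ie_i$. By \eqref{key} and 1.,
\[
f(O(x))=\Big\{\sum\pm k_ih_i\Big\}=\psi(O(x))\,.
\]
Hence $\psi(A)=f(A)$ and $f(x)\in\psi(O(x))$. If $\psi(x)=0$, then $0\in f(O(x))$, so $0\in O(x)$, and so $x=0$ because the sum is direct.
\end{proof}

\begin{theorem}\label{4.3}
Let $G_1$ be a direct sum of cyclic groups and let $G_2$ be any abelian group. Then $\Bpm(G_1)\cong\Bpm(G_2)$ if and only if $G_1\cong G_2$.
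\end{theorem}

\begin{proof}
Isomorphic groups have isomorphic monoids. Conversely, if the monoids are isomorphic, then $|G_1|=|G_2|$ by Lemma~\ref{4.1}, which settles the case $|G_1|\le2$. Otherwise apply Lemma~\ref{4.2}.2 with $A=G_1$ to the bijection of Lemma~\ref{4.1}.
\end{proof}

To reach arbitrary groups, it is enough to choose the signs of the $h_i$ with some care.

\begin{theorem}\label{4.4}
Let $G_1$ and $G_2$ be abelian groups. Then $\Bpm(G_1)\cong\Bpm(G_2)$ if and only if $G_1\cong G_2$. If $|G_1|\ge3$, then the isomorphisms $\Bpm(G_1)\to\Bpm(G_2)$ are precisely the maps $S\mapsto f(S)$, where $f\colon G_1\to G_2$ is a bijection for which there is a group isomorphism $\psi$ with $f(g)=\pm\psi(g)$ for all $g\in G_1$.
\end{theorem}

\begin{proof}
Every such $f$ clearly induces an isomorphism. By Lemma~\ref{4.1}, it remains to find $\psi$ for a given bijection $f$ satisfying \eqref{key}.

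First let $A\subset G_1$ be a finitely generated subgroup. Write $A=\langle e_1\rangle\oplus\ldots\oplus\langle e_r\rangle$ and $e=e_1+\ldots+e_r$. By \eqref{key}, there are $h_i=\pm f(e_i)$ with $h_1+\ldots+h_r=f(e)$. So the isomorphism $\psi_A\colon A\to f(A)$ of Lemma~\ref{4.2}.2 satisfies $\psi_A(e)=f(e)$. Let $x\in A$. Since $f(x+e)\in\spm(f(x)\cdot f(e))$, there is $y\in A$ with
\[
\psi_A(y)=\pm f(x)\quad\text{and}\quad\psi_A(y+e)=\pm f(x+e)\,.
\]
By Lemma~\ref{4.2}.2, the components $x_i,y_i\in\langle e_i\rangle$ satisfy $y_i=\pm x_i$ and $y_i+e_i=\pm(x_i+e_i)$. If $y_i\ne x_i$, then both signs are negative. This gives $2e_i=0$ and hence $y_i=-x_i=x_i$, a contradiction. Thus $y=x$, that is, $\psi_A(x)=\pm f(x)$ for all $x\in A$.

The product $\prod_{g\in G_1}\{f(g),-f(g)\}$ of finite discrete spaces is compact. Each condition $\psi(x+y)=\psi(x)+\psi(y)$ defines a closed subset of it, and we have just shown that any finitely many of these conditions can be met together. Hence there is a homomorphism $\psi\colon G_1\to G_2$ with $\psi(g)=\pm f(g)$ for all $g$. It is injective because $f$ vanishes only at $0$, and it is surjective because $f$ is.
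\end{proof}

For the Characterization Problem we first exhibit arithmetic progressions among the sets of lengths. The computation for an element of odd order is well known (see \cite[Section 4]{MOS}), and the example in $C_2\oplus C_4$ occurs in the proof of \cite[Theorem 4.5]{FGRZ}.

\begin{lemma}\label{4.5}
Let $G$ be a finite abelian group.
\begin{enumerate}
\item If $g\in G$ has odd order $m\ge3$, then $g^m$ is an atom and $\mathsf L(g^{2km})=2k+(m-2)\cdot[0,k]$ for all $k\in\N$.
\item If $|G|\ge5$ is even, then there is an even $d\in\N$ with $2k+d\cdot[0,k]\in\mathcal L(\Bpm(G))$ for all $k\in\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u\in G_0\subset G\setminus\{0\}$, and let $\Omega\subset\Bpm(G_0)$ consist of sequences of one length $\ell\ge3$, each containing $u$ an odd number of times. Suppose that every element of $\Bpm(G_0)$ is a square, or a square times a member of $\Omega$. Then the atoms over $G_0$ are the members of $\Omega$ and the $x^2$ with $x\in G_0$. For $U\in\Omega$, a factorization of $U^{2k}$ involves an even number $2j$ of members of $\Omega$, and hence $(k-j)\ell$ atoms $x^2$. Every $j\in[0,k]$ occurs, so
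\[
\mathsf L(U^{2k})=2k+(\ell-2)\cdot[0,k]\,.
\]
It remains to provide suitable $u$, $G_0$, and $\Omega$.

1. If $g^a\in\Bpm(G)$ with $a$ odd, then $a\ge m$. Take $u=g$, $G_0=\{g\}$, and $\Omega=\{g^m\}$.

2. We need $\ell$ to be even. The group $G$ has a subgroup isomorphic to $C_{2p}$ with $p$ an odd prime, to $C_2^3$, to $C_2\oplus C_4$, or to $C_8$.

In the first three cases write the subgroup as $\bigoplus_i\langle e_i\rangle$ with $\ord(e_i)=2n_i$, where $\sum n_i$ equals $p$, $3$, and $3$ respectively. Put $u=\sum n_ie_i$, an element of order $2$. If $u^b\prod e_i^{a_i}\in\Bpm(G)$, then there are integers $c_i$ with $|c_i|\le a_i$, $c_i\equiv a_i\pmod 2$, and $c_i\equiv bn_i\pmod{2n_i}$. For even $b$ all $a_i$ are even, and for odd $b$ all $a_i-n_i$ are even and non-negative. Take $\Omega=\{u\prod e_i^{n_i}\}$, with $G_0$ the support of this sequence and $\ell=1+\sum n_i$.

In the last case let $\ord(u)=8$ and $G_0=\{u,3u\}$. If $u^a(3u)^b\in\Bpm(G)$, then $a\equiv b\pmod2$ and $(a,b)\ne(1,1)$. Take $\Omega=\{u^3(3u),\,u(3u)^3\}$, so that $\ell=4$.
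\end{proof}

The first part of the next lemma is known (see \cite[Theorem 5.7]{BMOS}); we include the short argument.

\begin{lemma}\label{4.6}
Let $G$ be a finite abelian group.
\begin{enumerate}
\item $\Dpm(G)\le|G|$, and $\max\{2,\Dpm(G)\}$ is the largest integer that lies in a set of lengths containing $2$.
\item If $|G|$ is odd, then every $L\in\mathcal L(\Bpm(G))$ with $|L|>|G|^2$ has two elements that differ by $\ord(g)-2$ for some nonzero $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. A sequence with sum zero and more than $|G|$ terms splits into two non-empty sequences with sum zero, by the pigeonhole principle for partial sums. So $\Dpm(G)\le|G|$. Let $U,V$ be atoms. If one of them is $0$, then $\mathsf L(UV)=\{2\}$. Otherwise $\max\mathsf L(UV)\le|UV|/2\le\Dpm(G)$, and $\{2,|U|\}\subset\mathsf L(U^2)$.

2. Let $L=\mathsf L(B)$ with $\sigma(B)=0$. If $B$ has $t$ nonzero terms, then $|L|\le1+t/2$. Hence $t\ge2|G|^2$, and some $g\ne0$ occurs at least $2|G|$ times in $B$. With $m=\ord(g)$ we get $B=g^{2m}C$, where $\sigma(C)=0$. By Lemma~\ref{4.5}.1, $L\supset\{2,m\}+\mathsf L(C)$.
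\end{proof}

\begin{theorem}\label{4.7}
Let $n\ge5$ be odd. If $G$ is a finite abelian group with $\mathcal L(\Bpm(G))=\mathcal L(\Bpm(C_n))$, then $G\cong C_n$.
\end{theorem}

\begin{proof}
Lemmas~\ref{4.5}.1 and~\ref{4.6}.1 give $n=\Dpm(C_n)=\Dpm(G)\le|G|$. If $|G|$ were even, then by Lemma~\ref{4.5}.2 the common system would contain arbitrarily large sets of even numbers, contrary to Lemma~\ref{4.6}.2 for $C_n$. So $|G|$ is odd.

By Lemma~\ref{4.5}.1 for $C_n$, the system contains $2k+(n-2)\cdot[0,k]$ for all $k\in\N$. By Lemma~\ref{4.6}.2 for $G$, there is a nonzero $g\in G$ such that $n-2$ divides $\ord(g)-2>0$. Since $g^{\ord(g)}$ is an atom and $\Dpm(G)=n$, we get $\ord(g)=n$.

Assume that there is $x\in G\setminus\langle g\rangle$, and consider $V=g^{n-1}\cdot x\cdot(g-x)\in\Bpm(G)$. As $|V|>n$, it splits into two non-empty sequences, each having a signed sum equal to zero. Since $|G|$ is odd, neither $x$ nor $2x$ lies in $\langle g\rangle$. So $x$ and $g-x$ belong to the same factor and carry the same sign. Merging them into the single term $g$ splits the atom $g^n$, a contradiction. Hence $G=\langle g\rangle\cong C_n$.
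\end{proof}

\end{document}
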